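\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\G}{\Gamma}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\para}[1]{\par\medskip\noindent\textbf{#1}\ }
\newenvironment{stmt}[1]{\par\medskip\noindent\textbf{#1}\ \itshape}{\par\medskip}

\title{A short proof of the Auslander conjecture\\ for dimension less than 7}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
The Auslander conjecture predicts that a group of affine transformations acting
properly discontinuously and cocompactly on $\R^n$ is virtually solvable. Abels,
Margulis and Soifer proved it for $n<7$. We give a much shorter proof of their
theorem. In the hardest case, that of $SO(2,1)\times SL_3(\R)$, a computation with
the powers of one elliptic element replaces the quantitative theory of products of
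hyperbolic elements. No earlier case of the conjecture is assumed.

\section{Preamble}

The theorem proved here is the main result of [AMS3]. Our contribution is a simpler
proof. Known steps that concern affine groups are credited and proved again in full.
The general results that we quote are collected in 3.2.

\section{Introduction}

A group $\G$ acts \emph{properly discontinuously} on a manifold if each compact set
$K$ meets $\gamma K$ for only finitely many $\gamma\in\G$. We shorten this to
``acts properly''. A subgroup of $\Aff(\R^n)$ is \emph{crystallographic} if it acts
properly on $\R^n$ with compact quotient.

In his work on Hilbert's 18th problem, Bieberbach showed that crystallographic groups
of Euclidean isometries are virtually abelian. This fails for general affine
transformations. The expected substitute goes back to [Au].

\begin{stmt}{The Auslander Conjecture.}
A crystallographic subgroup of $\Aff(\R^n)$ has a solvable subgroup of finite index.
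\end{stmt}

Milnor [Mi] asked whether compactness of the quotient is needed. Margulis [M] showed
that it is, by constructing proper actions of non-abelian free groups on $\R^3$ with
linear part in $SO(2,1)$.

Fried and Goldman [FG] settled the conjecture for $n\le3$ by means of cohomological
dimension. Their method was developed in [GK], [GM], [To1] and [So]. It covers the
case where all simple factors of the Zariski closure have real rank at most one.
Abels, Margulis and Soifer [AMS3] treated $n\le6$, and Tomanov [To2] gave a simpler
proof for $n\le5$. Both papers rely on the rank one theorem and on a theorem of [AMS2]
about $SO(3,2)$. See [DDGS] for a survey. We prove the following.

\begin{stmt}{Main Theorem.}
For $n\le6$, every crystallographic subgroup of $\Aff(\R^n)$ is virtually solvable.
\end{stmt}

Here is the plan, with the origin of each step. Section 3 contains one criterion for
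an action not to be proper. Its idea is that of Margulis's opposite sign lemma [M], as
used in [AMS2], [AMS3]. The consequences drawn in Proposition 3.4 are known: see
[AMS3, Propositions 2.10 and 5.2], [To2, \S4] and [AMS2, Theorem A]. Section 4 contains
the cohomological argument, essentially in Tomanov's form ([To1], [To2, \S\S2--3]; see
also [So], [DP]). Applying it before the classification of linear parts disposes of
the rank one groups and of $SO(3)\times SL_3(\R)$ at once. The theorem for $n\le5$
follows in Section 5, and two cases remain in dimension 6.

The new arguments concern these two cases. In Section 6 the semisimple part is
$SO(3,2)$, and an Euler characteristic takes the place of the Margulis rigidity
theorem. In Section 7 it is $SO(2,1)\times SL_3(\R)$. As in [AMS3], we look for two
elements of opposite sign. In that paper they are built from a sequence going to
infinity in a timelike direction, using the finiteness theorem of [AMS1], twenty-four
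auxiliary elements and uniform transversality estimates. We observe instead that the
projection of $\G$ to $SO(2,1)$ cannot be discrete. So some $e\in\G$ acts on the
Lorentzian factor as a screw motion about a timelike axis. Then $e^kg$ and $e^{-k}g$
have opposite signs for suitable $g$ and $k$. Section 8 comments on dimension 7.

\section{Dynamics of hyperbolic elements}

\para{3.1. Notation and terminology.}
Let $\A$ be an affine space with direction $V=\R^n$, and let $l(g)\in GL(V)$ be the
linear part of $g\in\Aff(\A)$. Algebraic groups are identified with their groups of
real points, and the image of an algebraic group is named by its Zariski closure.

For $\G\le\Aff(\A)$ let $G$ be the Zariski closure. Passing to a subgroup of finite
index, we always take $G$ Zariski connected. Write $G=L\ltimes U$ with $L$ reductive
and $U$ the unipotent radical. Let $R$ be the solvable radical and $S$ the
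\emph{semisimple part}, that is, the derived group of $L$. We take a fixed point of $L$
as the origin $0$.

The group $U$ acts trivially on each composition factor of the $l(G)$-module $V$. So
these factors are the irreducible summands of the $L$-module $V$. In particular, if
$V$ is the sum of two non-isomorphic irreducible $S$-modules, then both are
$L$-invariant and at least one is $l(G)$-invariant.

Let $A^+(g)$, $A^0(g)$, $A^-(g)\subseteq V$ be the sums of the generalized eigenspaces
of $l(g)$ for the eigenvalues of modulus $>1$, $=1$, $<1$. Put
$D^+(g)=A^+(g)\oplus A^0(g)$. For an invariant subquotient $F$ of $V$ we define
$A_F^+(g)$ and $D_F^+(g)$ in the same way. Call $g$ \emph{hyperbolic} if $l(g)$ is the
identity on $A^0(g)$ and both $A^\pm(g)$ are non-zero. Then
$V=A^0(g)\oplus(l(g)-1)V$, so there are a point $p_g$ and a unique vector $v_g$ with
\[ gp_g=p_g+v_g,\qquad v_g\in A^0(g). \]
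We have $v_{g^{-1}}=-v_g$ and $v_{tgt^{-1}}=l(t)v_g$.

\para{3.2. Results used without proof.}
We use Selberg's lemma and the basic theory of algebraic groups and their
representations [OV], [R]. In particular, a reductive subgroup of $G$ fixes a point of
$\A$ and is $U$-conjugate to a subgroup of $L$. Orbits of a unipotent group in $\A$ are
closed, and its quotients by algebraic subgroups are diffeomorphic to Euclidean spaces.
A unipotent group is the product of any Zariski dense subgroup and a suitable compact
set. We also need four further facts.

\begin{enumerate}
\item[(I)] Let a group act freely and properly on contractible manifolds $Y$ and $X$,
and cocompactly on $Y$. Then $\dim Y\le\dim X$, and in case of equality the action on
$X$ is cocompact. (The two quotients are homotopy equivalent; compare their homology
mod 2.)
\item[(II)] (Auslander; [R, Theorem 8.24].) Let $H$ be a Lie group and $H_1$ a closed
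connected solvable normal subgroup. The closure of the image in $H/H_1$ of a discrete
subgroup of $H$ has solvable identity component.
\item[(III)] ([BL], [P]; see [BQ, Theorem 6.36].) In a Zariski dense subgroup of a
connected semisimple real algebraic group, the $\R$-regular elements are Zariski dense.
If the group is split, these elements lie in split tori, so they have real eigenvalues
in every representation.
\item[(IV)] (Hirzebruch [Hi].) A closed Riemannian manifold whose universal cover is a
bounded symmetric domain has non-zero Euler characteristic. The symmetric space of
$SO(3,2)$ is such a domain.
\end{enumerate}

\begin{stmt}{Lemma 3.3.}
Let $g,h\in\G$ be hyperbolic. Let $0=V_0\subseteq\dots\subseteq V_m=V$ be
$l(\G)$-invariant subspaces and let $Z=V_j/V_{j-1}$ be one of the successive
quotients, possibly zero. Assume:
\begin{enumerate}
\item[(1)] on every other successive quotient $F$, neither $g$ nor $h$ has the
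eigenvalue $1$, and $A_F^+(g)+A_F^+(h)=F$;
\item[(2)] $D_Z^+(g)+D_Z^+(h)=Z$;
\item[(3)] $\bar v_g-c\,\bar v_h\in A_Z^+(g)+A_Z^+(h)$ for some $c>0$.
\end{enumerate}
Here $v_g,v_h\in V_j$ by (1), and the bar denotes the image in $Z$. Then $\G$ does not
act properly.
\end{stmt}

\begin{proof}
Generalized eigenspaces in $V_i$ map onto those in $V_i/V_{i-1}$. Going up the chain,
we get $V_{j-1}\subseteq A^+(g)+A^+(h)$ and $D^+(g)+D^+(h)=V$. By (3),
$v_g-cv_h\in A^+(g)+A^+(h)$. So we can choose
\[ x\in(p_g+D^+(g))\cap(p_h+D^+(h)),\qquad u\in(v_g+A^+(g))\cap(cv_h+A^+(h)). \]
For $k\in\mathbb N$ put $x_k=x+ku$. Then $x_k=p_g+a_0+kv_g+(a+ka')$ with fixed
$a_0\in A^0(g)$ and $a,a'\in A^+(g)$. Hence
\[ g^{-k}x_k=p_g+a_0+l(g)^{-k}(a+ka') \]
is bounded. In the same way $h^{-\lfloor ck\rfloor}x_k$ is bounded. If the action were
proper, the elements $h^{-\lfloor ck\rfloor}g^k$ would form a finite set. A positive
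power of $g$ would then equal a positive power of $h$, and so $D^+(g)=D^+(h)=V$. This
contradicts $A^-(g)\ne0$.
\end{proof}

Call an $S$-module \emph{standard} if $S$ acts on it as $SL_k(\R)$ on $\R^k$, $k\ge2$,
or as $Sp_4(\R)$ on $\R^4$. We write $\R^{p,q}$ for the natural module of $SO(p,q)$.

\begin{stmt}{Proposition 3.4.}
The group $\G$ does not act properly if the $S$-module $V$ is
\begin{enumerate}
\item[(a)] the sum of a standard module and a trivial one, or
\item[(b)] $\R^3\oplus\R^2\oplus\R$, with the first two summands standard, or
\item[(c)] the sum of an $l(G)$-invariant copy of $\R^{3,2}$ and a trivial module.
\end{enumerate}
The trivial modules in (a) and (c) may have any dimension, including zero.
\end{stmt}

\begin{proof}
Replace $\G$ by a sufficiently deep term of its derived series. This does not change
$S$, and it makes $G$ perfect. Now $L=S$, and an algebraic action of $G$ is trivial as
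soon as $S$ acts trivially.

In case (a) there are $l(G)$-invariant subspaces $V'\subset V''$ with $V''/V'$
standard. In case (c) put $V''=\R^{3,2}$. In both cases $G$ acts trivially on the affine
space $\A/V''$. We may therefore restrict the action to $0+V''$ and assume $V=V''$.
Let $Z$ be $V'$ in case (a), the one-dimensional composition factor in case (b), and
$V$ in case (c). We obtain a chain as in Lemma 3.3 whose other quotients $F$ are
standard.

The group $S=G/U$ is split. By (III) there is $g\in\G$ with real eigenvalues, none
equal to $\pm1$ on any $F$. In case (c) we also require $1$ to be a simple eigenvalue
of $l(g)^2$. Then $g$ is hyperbolic. Inverting $g$ if necessary, we have
$2\dim A_F^+(g)\ge\dim F$ for each $F$, since on $\R^2$ this is automatic. For
$Sp_4(\R)$ the space $A_F^+(g)$ is Lagrangian, and in case (c) the space $A^+(g)$ is an
isotropic plane. So the conditions
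\[ A_F^+(g)+l(t)A_F^+(g)=F,\qquad\text{and in case (c)}\quad A^+(g)\cap l(t)A^+(g)=0, \]
define non-empty Zariski open sets of elements $t\in G$. Take $t\in\G$ satisfying them
and put $h=tgt^{-1}$. Condition (1) of Lemma 3.3 holds. In cases (a) and (b) the action
on $Z$ is trivial, so (2) holds and $\bar v_h=\bar v_g$.

In case (c) put $A=A^+(g)$ and $A'=A^+(h)$. Then $D^+(g)+D^+(h)=A^\perp+A'^\perp=V$,
which is (2). The form pairs $A$ and $A'$ perfectly. Let $s$ exchange a basis of $A$
with the dual basis of $A'$ and fix $(A+A')^\perp$ pointwise. It is an isometry of
determinant $(-1)^2=1$. The isometry $s\,l(t)$ preserves $A$, and its determinants on
$A$ and on $V/A^\perp$ are mutually inverse. So it is the identity on the line
$A^\perp/A$. Since $v_g\in A^\perp$, we get
$v_g\equiv s\,l(t)v_g=sv_h\equiv v_h$ modulo $A+A'$, which is (3).
\end{proof}

\section{The cohomological argument and the possible linear parts}

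\para{4.1. Notation and terminology.}
From now on $\G$ is crystallographic and not virtually solvable, so $G\ne R$. As $\G$
is finitely generated, Selberg's lemma lets us assume that $\G$ and its image in $G/R$
are torsion free. In particular $\G$ acts freely on $\A$.

Put $\Delta=\G\cap R$. Let $B$ be the Zariski closure of $\Delta$, and let $N=B\cap U$
be its unipotent radical. Both $B$ and $N$ are normal in $G$. Consider the $L$-module
\[ W=V/T_0(N0), \]
where $T_0(N0)$ is the tangent space at the origin to the orbit $N0$.

For an $S$-module $M$, let $X_M$ be the symmetric space of the image of $S$ in $GL(M)$,
and put $d(M)=\dim X_M$. Each simple factor of $S$ that acts non-trivially contributes
once to $d$, so $d(M_1\oplus M_2)\le d(M_1)+d(M_2)$. We say that $M$ \emph{has a zero
weight} if a maximal torus of $S$ fixes a non-zero vector of $M\otimes\C$.

\begin{stmt}{Proposition 4.2.}
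\begin{enumerate}
\item[(1)] $U$ is transitive on $\A$. The space $Y$ of $N$-orbits is diffeomorphic to
$\R^{\dim W}$, and $\G/\Delta$ acts on it freely, properly and cocompactly. If $W=V$,
then $\Delta=1$.
\item[(2)] $W$ has a zero weight.
\item[(3)] $\G/\Delta$ acts freely and properly by isometries on $X_W$, and
$\dim W\le d(W)$.
\end{enumerate}
\end{stmt}

\begin{proof}
(1) The orbit $G0=U0$ is a closed contractible $\G$-invariant submanifold. By (I) it
has dimension $n$, so it equals $\A$. (Transitivity is due to [GH].) Thus $Y=U/NU_0$,
where $U_0$ is the stabilizer of $0$, and $Y\cong\R^{\dim W}$.

A reductive complement of $N$ in $B$ fixes a point. Conjugating by $U$, we see that
every $x\in\A$ is fixed by some such complement $T_x$. Hence $Bx=Nx$, and $\Delta$ acts
trivially on $Y$. If $W=V$, then $Y=\A$, so $\Delta=1$.

Let $B'\subseteq N$ be the Zariski closure of $[\Delta,\Delta]$. The group $B/B'$ is
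commutative. Projection to its unipotent part gives a homomorphism $\pi:B\to N/B'$
whose kernel is $B'T_x$ for every $x$. By Zariski density there are compact sets
$C_1,C_2\subseteq N$ with $B'=[\Delta,\Delta]C_1$ and $\pi(\Delta C_2)=N/B'$. With
$C=C_1C_2$ we get $B=\Delta C_2B'T_x=\Delta CT_x$. Therefore
\[ Nx=\Delta Cx\qquad\text{for all }x\in\A. \]
Let $K\subset\A$ be compact. If $\gamma K$ meets $NK$, then $\gamma'K$ meets $CK$ for
some $\gamma'\in\Delta\gamma$. This leaves finitely many cosets $\Delta\gamma$. So
$\G/\Delta$ acts properly on $Y$. The action is free because the group is torsion free,
and it is clearly cocompact.

(2) Suppose not. By Zariski density there is $\gamma\in\G\setminus\Delta$ whose
projection to $L$ does not have the eigenvalue $1$ on $W$. Some $U$-conjugate $\gamma'$
of $\gamma$ has its semisimple Jordan component $s$ in $L$. Then $s$ fixes no non-zero
vector of $W$, so its fixed space $V^s$ lies in $T_0(N0)$.

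As $s$ is semisimple, the equivariant surjection $\operatorname{Lie}N\to T_0(N0)$ is
surjective on $s$-fixed vectors. So the orbit of $0$ under the centralizer of $s$ in $N$
is open in $0+V^s$. It is also closed, whence $0+V^s\subseteq N0$. Since $\gamma'$
commutes with $s$, we have $\gamma'0\in0+V^s\subseteq N0$. Thus $\gamma'$, and hence
$\gamma$, fixes a point of $Y$. This contradicts (1).

(3) Let $\mathfrak g$, $\mathfrak s$, $\mathfrak h$ be the Lie algebras of $G$, of $S$
and of the stabilizer of $N0\in Y$. Then $\mathfrak g/\mathfrak h\cong W$ as
$S$-modules. Let $\mathfrak s_0$ be the kernel of $\mathfrak s$ on $W$, so that
$\mathfrak s_0\subseteq[\mathfrak s_0,\mathfrak g]\subseteq\mathfrak h$. The algebra
$\mathfrak g$ is the sum of $[\mathfrak s_0,\mathfrak g]$ and the centralizer of
$\mathfrak s_0$. Hence the subalgebra generated by $[\mathfrak s_0,\mathfrak g]$ is an
ideal. It lies in $\mathfrak h$, so $\mathfrak s_0$ acts trivially on $Y$.

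Let $\bar G$ be the quotient of the Lie group $G$ by the kernel of its action on $Y$.
Let $Q$ be the quotient of $\bar G$ by its connected solvable radical. We have shown
that $\operatorname{Lie}Q=\mathfrak s/\mathfrak s_0$. The group $Q$ has finitely many
components, and its identity component has finite centre. So its discrete subgroups act
properly by isometries on $X_W$.

By (1), $\G/\Delta$ is a discrete subgroup of $\bar G$. By (II), the closure of its image
in $Q$ has a solvable Lie algebra. This algebra is normalized by $\G$, so it is an ideal
by Zariski density, and it vanishes. Thus the image is discrete. The kernel of
$\G/\Delta\to Q$ is a solvable normal subgroup. It is trivial, because $\G/\Delta$ is
torsion free and Zariski dense in the semisimple group $G/R$. So $\G/\Delta$ acts freely
and properly on $X_W$, and (I) gives the inequality.
\end{proof}

\para{4.3. Small irreducible modules.}
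The table lists the images of semisimple groups in irreducible real modules $M$, with
$d(M)$ in brackets. It contains all modules of dimension at most 5, and those of
dimension 6 that have a zero weight.

\begin{center}\small
\begin{tabular}{|c|l|l|}
\hline
$\dim M$ & with a zero weight & without a zero weight\\ \hline
1 & trivial [0] & \\ \hline
2 & & $SL_2(\R)$ [2]\\ \hline
3 & $SO(3)$ [0], $SO(2,1)$ [2] & $SL_3(\R)$ [5]\\ \hline
4 & & $SU(2)$ [0], $SL_2(\R)$ [2], $SL_2(\C)$ [3],\\
  & & $SO(4)$ [0], $SO(3,1)$ [3], $SO(2,2)$ [4],\\
  & & $Sp_4(\R)$ [6], $SL_4(\R)$ [9]\\ \hline
5 & $SO(3)$ [0], $SO(2,1)$ [2], $SO(5)$ [0], & $SL_5(\R)$ [14]\\
  & $SO(4,1)$ [4], $SO(3,2)$ [6] & \\ \hline
6 & $SO_3(\C)$ [3] & (not needed)\\ \hline
\end{tabular}
\end{center}

Indeed, the irreducible connected semisimple subgroups of $SL_k(\C)$ for $k\le6$ are the
classical groups, the symmetric powers of $SL_2$, and, for $k=6$, the groups $S^2SL_3$,
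$SL_2\otimes SL_3$ and $SL_2\otimes SO_3$ (see [OV]). For $k=6$ all of them contain a
scalar different from $1$, so there is no zero weight. Taking real forms gives the
entries for which $M\otimes\C$ is irreducible. Otherwise $M$ is $\C^2$ or $\C^3$ viewed
as a real space, which gives $SU(2)$, $SL_2(\C)$ and $SO_3(\C)$.

\begin{stmt}{Proposition 4.4.}
If $n\le6$, the $S$-module $V$ falls under one of three cases.
\begin{description}
\item[Case 1.] $V$ is as in Proposition 3.4 (a) or (b), or $V=\R^{3,2}$.
\item[Case 2.] $V=\R^{3,2}\oplus\R$, and $W$ is $\R^{3,2}$ or $V$.
\item[Case 3.] $V=W=\R^{2,1}\oplus\R^3$ and $S=SO(2,1)\times SL_3(\R)$.
\end{description}
\end{stmt}

\begin{proof}
Call $M$ \emph{large} if it is $\R^{3,2}$ or is standard of dimension $3$, $4$ or $5$.
Every other entry of the table has $d(M)\le\dim M$, with strict inequality if $M$ has a
zero weight. By Proposition 4.2 (2) and (3), $W$ therefore has a large summand $M$.

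Write $V=M\oplus M'$. If $M'$ is trivial, we are in Case 1 or Case 2. Otherwise
$\dim M\le4$, so $M$ has no zero weight and $M'$ has one. This forces
$\dim M=\dim M'=3$. If $M'=\R^2\oplus\R$, we are in Case 1. If not, $M'$ is the natural
module of $SO(3)$ or $SO(2,1)$. Then $W=V$, since $W$ has a zero weight. The group
$SO(3)$ would give $d(W)=5<6$, so we are in Case 3.
\end{proof}

\section{The Auslander conjecture in dimension at most 5}

\begin{stmt}{Proposition 5.1.}
Case 1 does not occur. In particular, the Main Theorem holds for $n\le5$.
\end{stmt}

\begin{proof}
Proposition 3.4 excludes Case 1, and in the other two cases $n=6$.
\end{proof}

\section{The Auslander conjecture in dimension 6. The Euler characteristic}

\begin{stmt}{Proposition 6.1.}
Case 2 does not occur.
\end{stmt}

\begin{proof}
By Proposition 3.4 (c), the summand $\R^{3,2}$ is not $l(G)$-invariant. By 3.1, the line
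$V_0$ of $S$-fixed vectors is therefore $l(G)$-invariant.

Suppose $W=\R^{3,2}$, that is, $T_0(N0)=V_0$. Since $G$ is transitive and normalizes $N$,
the $N$-orbits are the lines parallel to $V_0$. By Proposition 4.2 (1), $\G/\Delta$ acts
properly on the affine space $Y=\A/V_0$, whose direction is $\R^{3,2}$. This contradicts
Proposition 3.4 (c).

Suppose $W=V$. Then $\Delta=1$, and $\G$ acts freely and properly on the
six-dimensional symmetric space $X_W$ of $SO(3,2)$. By (I), $\G\backslash X_W$ is a closed
manifold homotopy equivalent to $\G\backslash\A$. By (IV), its Euler characteristic is not
zero. But $V_0$ defines a line field on $\G\backslash\A$, so $\chi(\G\backslash\A)=0$.
\end{proof}

The last equality is an easy special case of a theorem of Kostant and Sullivan [KS].

\section{The Auslander conjecture in dimension 6. An elliptic element}

\para{7.1. The projection to $SO(2,1)$.}
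Throughout this section we assume Case 3. Thus $\Delta=1$ and $V=Z\oplus F$, where
$Z=\R^{2,1}$ and $F=\R^3$. By 3.1 one summand is $l(G)$-invariant. We identify the other
with the quotient, so that $G$ acts on both. On $Z$ it acts by scalar multiples of
elements of $SO(2,1)$. Dropping the scalar gives a homomorphism $\theta:G\to SO(2,1)$.

Put $\Lambda=[\G,\G]$ and let $G'$ be its Zariski closure, which is Zariski connected
and contains $S$. The group $\Lambda$ acts on $F$ through $SL_3(\R)$. It acts on $Z$
through $\theta$, with values in the Euclidean identity component $SO^0(2,1)$.

\begin{stmt}{Lemma 7.2.}
$\theta(\Lambda)$ is Euclidean dense in $SO^0(2,1)$.
\end{stmt}

\begin{proof}
Suppose that $\G\cap\ker\theta\ne1$. This group is then infinite, and it embeds in $G/R$.
Its Zariski closure is normal in $G$ and lies in $\ker\theta$, so its semisimple part is
the factor $SL_3(\R)$ of $S$. This contradicts Proposition 3.4 (a).

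So $\theta$ is injective on $\G$. By (I), $\G$ cannot act freely and properly on the
hyperbolic plane, so $\theta(\G)$ is not discrete. By Zariski density, the Lie algebra of
its Euclidean closure is a non-zero ideal. The closure therefore contains $SO^0(2,1)$.
This group is perfect, and the lemma follows by taking commutators.
\end{proof}

The next lemma lets us impose a Euclidean open condition on $\theta(g)$ and a Zariski
open condition on $g$ at the same time.

\begin{stmt}{Lemma 7.3.}
For every non-empty Euclidean open set $O\subseteq SO^0(2,1)$, the set
$\Lambda\cap\theta^{-1}(O)$ is Zariski dense in $G'$.
\end{stmt}

\begin{proof}
Denote its Zariski closure by $\Sigma(O)$; it is not empty. The Zariski topology is
Noetherian. So after shrinking $O$ we have $\Sigma(O_1)=\Sigma(O)$ for all non-empty open
$O_1\subseteq O$. Let $\gamma\in\Lambda$ with $\theta(\gamma)\in OO^{-1}$, and put
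$O_1=O\cap\theta(\gamma)^{-1}O$. Then
$\gamma\Sigma(O)=\gamma\Sigma(O_1)=\Sigma(\theta(\gamma)O_1)=\Sigma(O)$. Such elements
$\gamma$ generate $\Lambda$, because $\theta(\Lambda)$ is dense in a connected group.
Hence $\Sigma(O)$ is $\Lambda$-invariant and equals $G'$.
\end{proof}

\para{7.4. The Margulis sign.}
We recall the sign of [M], in the version of [AMS3]. Fix a determinant, a future cone and
an auxiliary Euclidean norm on $Z$. A \emph{boost} is an element of $SO^0(2,1)$ with
eigenvalues $\lambda,1,\lambda^{-1}$, where $\lambda>1$. Let $a^\pm$ be its
future-pointing eigenvectors of norm one for $\lambda^{\pm1}$. They are isotropic. The
boosts form an open set, on which $a^\pm$ vary continuously.

Call $g\in\Lambda$ \emph{regular} if $\theta(g)$ is a boost and $g$ has no eigenvalue
$\pm1$ on $F$. An element of $SL_3(\R)$ with a non-real eigenvalue of modulus one has the
eigenvalue $1$. So a regular $g$ has no eigenvalue of modulus one on $F$, and it is
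hyperbolic. As $g$ has no fixed point, $v_g\ne0$, and its $Z$-component $\bar v_g$ spans
the fixed line of $\theta(g)$. Write $a_g^\pm$ for the vectors $a^\pm$ of $\theta(g)$ and
put
\[ \sigma(g)=\operatorname{sign}\det(\bar v_g,a_g^+,a_g^-)\in\{1,-1\}. \]
Clearly $\sigma(g^{-1})=\sigma(g)=\sigma(tgt^{-1})$ for $t\in\Lambda$.

\begin{stmt}{Lemma 7.5.}
All regular elements have the same sign.
\end{stmt}

\begin{proof}
Suppose $\sigma(g)=-\sigma(h)$. Passing to inverses if necessary, we may assume that
$A_F^+(g)$ and $A_F^+(h)$ are planes. After conjugating $h$ by a Zariski generic element
of $\Lambda$, these planes are distinct and $a_g^+,a_h^+$ are linearly independent. Then
conditions (1) and (2) of Lemma 3.3 hold, since $D_Z^+(g)=(a_g^+)^\perp$ and
$D_Z^+(h)=(a_h^+)^\perp$.

The plane $(a_g^+)^\perp$ is spanned by $\bar v_g$ and $a_g^+$ and is tangent to the future
cone. So $a_g^-$ and $a_h^+$ lie strictly on the same side of it. This and the same remark
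for $h$ give
\[ \sigma(g)=\operatorname{sign}\det(\bar v_g,a_g^+,a_h^+),\qquad
   \sigma(h)=-\operatorname{sign}\det(\bar v_h,a_g^+,a_h^+). \]
Hence $\bar v_g$ and $\bar v_h$ lie strictly on the same side of $\R a_g^++\R a_h^+$. This
is condition (3), so $\Lambda$ does not act properly, a contradiction.
\end{proof}

\begin{stmt}{Main Lemma 7.6.}
There are two regular elements of opposite sign.
\end{stmt}

\begin{proof}
\emph{Choice of $e$.} By Lemma 7.3 there is $e\in\Lambda$ such that $r=\theta(e)$ is a
rotation through an angle in $(0,\pi)$ and the map $E$ induced by $e$ on $F$ has no
eigenvalue $\pm1$. Then $F=F^+\oplus F^-$, the sum of the expanding and the contracting
subspace of $E$. We write $y=y^++y^-$ accordingly.

The maps $r$ and $E$ have no common eigenvalue. So the $l(G)$-invariant summand has an
$l(e)$-invariant complement, which we now take as the other summand. This does not affect
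the vectors $\bar v_g$. After moving the origin, we have in coordinates
$(z,y)\in Z\oplus F$
\[ e^k(z,y)=(r^kz+kw,\;E^ky),\qquad k\in\mathbb Z, \]
where $rw=w$. Since $e$ has no fixed point, $w\ne0$.

\emph{Choice of $g$.} By Lemma 7.3 there is $g\in\Lambda$ such that $\theta(g)$ is a boost
and
\[ \det(w,a_g^+,a_g^-)\ne0,\qquad PF^+\cap F^-=PF^-\cap F^+=0, \]
where $P$ is the linear map induced by $g$ on $F$. The $Z$-component of $g(z,y)$ is
$\theta(g)z+b(y)$ for an affine map $b:F\to Z$. Put $g_k=e^kg$.

\emph{The factor $F$.} We claim that there is $C>0$ such that, for all large $|k|$ and all
$y,c\in F$,
\begin{equation}\tag{$*$}
\pm y=E^k(Py+c)\quad\Longrightarrow\quad\|y\|\le C\|c\|.
\end{equation}
Let $k\to+\infty$. The equation gives $y^-=\pm E^k(Py+c)^-$ and
$(Py)^+=\pm E^{-k}y^+-c^+$. Therefore
\[ \|y^-\|+\|(Py)^+\|\le o(1)\|y\|+O(1)\|c\|. \]
The left side is a norm on $F$, because $PF^+\cap F^-=0$. This proves $(*)$ for
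$k\to+\infty$. For $k\to-\infty$, exchange $F^+$ and $F^-$.

\emph{The sign of $g_k$.} Choose integers $k_i\to+\infty$ with $r^{k_i}\to1$, and let $k$
run through the numbers $\pm k_i$ with $i$ large. Then $\theta(g_k)\to\theta(g)$, so
$\theta(g_k)$ is a boost. By $(*)$ with $c=0$, the element $g_k$ is regular.

Write $p_{g_k}=(z_k,y_k)$. We claim that $b(y_k)$ is bounded. If $F$ is the invariant
summand, then $b$ is constant. If $Z$ is the invariant summand, then the $F$-component of
$g(z,y)$ is $Py+c$ for a fixed $c$, and $v_{g_k}\in Z$. In that case $y_k=E^k(Py_k+c)$, and
$y_k$ is bounded by $(*)$.

The $Z$-component of the equation $v_{g_k}=g_kp_{g_k}-p_{g_k}$ is
\[ \bar v_{g_k}=(\theta(g_k)-1)z_k+r^kb(y_k)+kw. \]
The first term on the right lies in the span of $a_{g_k}^+$ and $a_{g_k}^-$, and the second
is bounded. Hence
\[ \frac1k\det(\bar v_{g_k},a_{g_k}^+,a_{g_k}^-)\longrightarrow\det(w,a_g^+,a_g^-)\ne0. \]
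So $\sigma(g_{k_i})=-\sigma(g_{-k_i})$ for large $i$.
\end{proof}

\begin{stmt}{Proposition 7.7.}
Case 3 does not occur.
\end{stmt}

\begin{proof}
In Case 3, Lemma 7.5 and Main Lemma 7.6 contradict each other.
\end{proof}

\begin{stmt}{Main Theorem.}
For $n\le6$, every crystallographic subgroup of $\Aff(\R^n)$ is virtually solvable.
\end{stmt}

\begin{proof}
A counterexample has a subgroup of finite index as in 4.1. By Proposition 4.4, this subgroup
falls under Case 1, 2 or 3. These are excluded by Propositions 5.1, 6.1 and 7.7.
\end{proof}

\section{Dimension 7. What the argument leaves open}

Abels, Margulis and Soifer raise the following question in [AMS3].

\begin{stmt}{Problem.}
Can the linear part of a crystallographic subgroup of $\Aff(\R^7)$ be Zariski dense in
$SO(4,3)$, or in the split group of type $G_2$?
\end{stmt}

Our argument does not decide this. Proposition 4.2 holds for every $n$, but the two
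symmetric spaces have dimensions $12$ and $8$, so its inequality is satisfied. The same
proposition shows that the linear part would be discrete. There is then no dense projection
to supply the elliptic element of Section 7.

\end{document}
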